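# Positive arboreal skeleta from invariant Lagrangian foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Álvarez-Gavela, Eliashberg and Nadler that a Weinstein domain can be deformed to have a positive arboreal skeleton with smooth boundary if and only if it admits a polarization. We first deform the polarization to a Lagrangian foliation invariant under the Liouville flow. The skeleton can then be made arboreal one critical point at a time, using a single local model.

## 1. Introduction

A *polarization* of a symplectic manifold is a field of Lagrangian planes.

**Theorem A.** *A Weinstein domain is Weinstein homotopic to one whose skeleton is positive arboreal with smooth boundary if and only if it admits a polarization. The new structure can be taken to be Morse. Any given polarization can be deformed along the homotopy to one transverse to the new skeleton.*

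**Previous work.** Arboreal singularities were introduced by Nadler [N]. Starkston [S] constructed arboreal skeleta in dimension four, and there are obstructions in high dimensions [ALW]. The equivalence in Theorem A is the main theorem of Álvarez-Gavela, Eliashberg and Nadler [AGEN], and theirs is the only proof I know. It uses:

- the ridgification theorem [AGEN-r], which rests on refined holonomic approximation and Lagrangian wrinkling [AG1, AG2];
- the theory of cotangent buildings, now a separate paper [AGEN-b];
- a theory of positivity for buildings, which controls the interaction of arbitrarily many blocks.

**What is new.** The proof below uses none of these, and no statement from [AGEN]. It passes through the following result, which appears to be new.

**Theorem B.** *Every polarized Weinstein domain is homotopic, together with its polarization, to one whose polarization is tangent to a Liouville-invariant Lagrangian foliation. The Liouville form and the foliation can be taken to be standard, in the sense of §2.1, near every zero of the Liouville field.*

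Transversality to an invariant foliation propagates along orbits automatically. So we never have to consider two critical points at once, and buildings are unnecessary. Ridgification is replaced by an elementary perturbation with piecewise quadratic bump functions.

Several ideas are borrowed. Spreading a zero out over a Lagrangian disc is from [S]. Allowing corners to gain transversality is from [AGEN-r]. Positivity, cutting a cone along a level of $p\cdot q$, and capping free boundaries are from [AGEN]. Lemma 4 is a second-order variant of Thurston's jiggling [T]; compare [FPT]. The cutoff in Lemma 5 is the one used for Gromov's local flexibility lemma in [BH].

**Inputs.** Apart from textbook differential and contact topology and convex analysis, we use the following.

1. Every Weinstein domain is homotopic to one with standard zeros [CE, Ch. 12].
2. A Lagrangian foliation transverse to a Lagrangian $Q$ is carried to the fibres of $T^*Q$ by a unique germ of symplectomorphism fixing $Q$ pointwise [W].
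3. In positive codimension, a bundle monomorphism $TN\to\mathbb R^m$ that is the differential of an immersion near $\partial N$ is homotopic rel boundary to the differential of an immersion [H].
4. Arboreal germs have the normal forms of [AGEN-m], recalled in §2.3. These are needed to define "positive" in the first place.

## 2. Preliminaries

### 2.1. Weinstein domains

Throughout, $\dim W=2n$, $\omega=d\lambda$ and $\iota_Z\omega=\lambda$. "Invariant" refers to the flow of $Z$. If $\Lambda$ lies in a hypersurface transverse to $Z$, its *cone* $\widehat\Lambda$ is the union of the orbits through it. A Lagrangian plane is *transverse* to an isotropic plane if they meet only in $0$. The *tangent planes* of a piecewise smooth set are the limits of its tangent planes at smooth points.

A function $\phi$ is *Lyapunov* for $Z$ if $Z\phi\ge\delta(|Z|^2+|d\phi|^2)$ for some $\delta>0$. As in [CE], Weinstein domains have Morse Lyapunov functions, and births and deaths are allowed in homotopies. The more degenerate structures allowed in [AGEN] are by definition deformable to Morse ones, so nothing is lost. We let the underlying domain vary smoothly in a homotopy.

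We use three standard remarks.

* **Patching.** Lyapunov functions on the two sides of a separating hypersurface transverse to $Z$ can be patched, after adding a large constant to the upper one. So their boundary values do not matter. A Liouville subdomain containing all the zeros is homotopic to $W$.
* **Regluing.** Let $X\subset W$ be a Liouville subdomain. A contact isotopy of $\partial X$ lifts to the symplectization. Regluing by this lift is a Weinstein homotopy that changes neither $W\setminus X$ nor the completion of $X$. By Gray's theorem, homotopies of $X$ therefore extend to $W$.
* **Paths of fields.** Suppose two vector fields on a compact manifold have Morse Lyapunov functions, and agree and are nonzero near a closed set containing the boundary. Then they are joined, relative to that set, by fields with generalized Morse Lyapunov functions. To see this, perturb the linear path of functions and patch its gradients with the given field. At the ends, use that the fields with a given Lyapunov function form a convex set.

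On a cotangent bundle, the form $p\,dq-dG$ has Liouville flow
$$\dot q=G_p,\qquad \dot p=p-G_q. \tag{1}$$
For a vector field $v$ on the base, let $\lambda_v$ be the form with $G=p(v)$. Its flow covers that of $v$ and is linear on the fibres. On $\mathbb C^m=T^*\mathbb R^m$, the choice $G=p\cdot q/2$ gives the radial form $\lambda_{\rm rad}$.

A zero of index $k$ is *standard* if it has coordinates $(q',p',w)\in T^*\mathbb R^k\times\mathbb C^m$, with $m=n-k$, in which
$$\lambda=2p'dq'+q'dp'+\lambda_{\rm rad},\qquad Z=-q'\partial_{q'}+2p'\partial_{p'}+\tfrac12w\partial_w .$$
The flow extends these coordinates along the *core* $\mathbb R^k_{q'}$ and the *cocore* $\{q'=0\}$. A *standard foliation* consists of the planes parallel to $\mathbb R^k_{p'}\times\xi_0$, for a Lagrangian plane $\xi_0\subset\mathbb C^m$. It is invariant. Both it and $\lambda$ are preserved by
$$\tau_a(q',p',w)=(aq',\,p'/a,\,w),\qquad a>0.$$
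We call a domain *foliated* if it carries a foliation $\mathcal F$ as in Theorem B.

### 2.2. Two lemmas on flows

**Lemma 1.** *Let $P$ be a compact manifold with a finite stratification. Suppose given a class of "admissible" local vector fields, tangent to the strata and closed under patching by partitions of unity. Suppose every interior point has coordinates $(x,y)$ in which its stratum is $\{y=0\}$ and all fields $u(x)\partial_x+e$ are admissible, for a fixed $e=\sum c_iy_i\partial_{y_i}$ with $c_i>0$.*

*Let $v_0$ be admissible near a closed set $A\supset\partial P$, with $v_0\psi_0>0$ there. Then $(v_0,\psi_0)$ extends from a neighbourhood of $A$ to an admissible field $v$ with a Morse Lyapunov function $\psi$. Near each zero, in such coordinates with $x=(x_-,x_+)$,*
$$v=-x_-\partial_{x_-}+\tfrac12x_+\partial_{x_+}+e. \tag{2}$$

*Proof.* Extend $\psi_0$ to a function $\psi$. Call a point *good* if it is not critical for the restriction of $\psi$ to its stratum, or if near it
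$$\psi=\text{const}-|x_-|^2+|x_+|^2+|y|^2 .$$
Near a good point, $\psi$ is Lyapunov for an admissible field: take $u$ constant in the first case, and (2) in the second. In particular, no other point nearby is critical on its stratum.

Suppose all points in strata of dimension less than $j$ are good. The critical points on the $j$-dimensional strata then form a compact set disjoint from $A$. Perturb $\psi$ to make them nondegenerate on these strata. Near each, use a cutoff to replace $\psi$ by $\psi(x,0)+|y|^2$, and apply the Morse lemma in $x$. This replacement does not change $\psi$ on strata of dimension at most $j$.

By induction all points become good. Now patch the local fields, using $v_0$ near $A$ and (2) near the critical points. ∎

For the next lemma, let an exact symplectic manifold contain a Weinstein domain $X$ and a disc bundle $\mathcal N\subset T^*P\times\mathbb C^m$ on which $\lambda=\lambda_{v_0}+\lambda_{\rm rad}$. Here $P$ is compact, $v_0$ is transverse to $\partial P$, and $P\cap X$ is a collar of the inward part $\partial_-P$ of the boundary. Fix a closed collar $A$ of $\partial P$, free of zeros, that contains $P\cap X$ in its interior. Take $\mathcal N$ so thin that $\mathcal N|_{\partial_-P}\subset\operatorname{int}X$ and $\mathcal N\cap X\subset\mathcal N|_A$.

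Call a pair $(v,f)$ on $P$ *allowed* if:

* $v$ has a Morse Lyapunov function $\psi$, and its eigenvalues at zeros have real part less than $1$;
* $f$ is $C^{1,1}$, and $\Gamma_f=\operatorname{graph}(df)\times0$ lies in the open disc bundle;
* $g=f-vf$ is **smooth**;
* $v=v_0$ and $g=0$ near $A$.

**Lemma 2.** *For an allowed pair, replace $\lambda$ on $\mathcal N$ by $\lambda_v-dg+\lambda_{\rm rad}$. Then $\Gamma_f$ is invariant. The union $X(v,f)$ of $X$ and a thin tube around $\Gamma_f$, with corners rounded, is a Weinstein domain with skeleton in $X\cup\Gamma_f$. Any two such domains are Weinstein homotopic, through subdomains of the same symplectic manifold.*

*Proof.* Let $v^t$ be the flow of $v$. Differentiating the identity
$$f=e^{-t}f\circ v^t+\int_0^te^{-s}g\circ v^s\,ds$$
once shows that the shear $p\mapsto p+df$ conjugates the flow of $\lambda_v$ to that of $\lambda_v-dg$. So $\Gamma_f$ is invariant.

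Choose a metric $\mathfrak g$ on $P$ with $\mathcal L_v\mathfrak g<2\mathfrak g$ at the zeros of $v$. After multiplying it by $e^{-C\psi}$ with $C$ large, this holds everywhere. Then the Lipschitz function $R=|p-df|^2+|w|^2$ satisfies $ZR\ge cR$ with $c>0$. Mollification approximates both $R$ and $ZR$ uniformly, so it gives a smooth tube with $Z$ pointing outward. Every orbit in the tube that is not in $\Gamma_f$ leaves it.

Let $\alpha$ be a smooth 1-form equal to $df$ at the zeros of $v$, and put $R'=|p-\alpha|^2+|w|^2$. Then $ZR'\ge c'R'-C'|v|^2$. So $\psi+\eta R'$ is a Morse Lyapunov function on $\mathcal N$ for small $\eta>0$. Patch it with one on $X$.

These constructions work in families. First use $(v,sf)$, $0\le s\le1$, to reach $f=0$. When $f=0$, the function $\psi+R$ is Lyapunov even at births and deaths. So we may then use a path of fields as in §2.1, slowed down near the zeros to retain the eigenvalue condition. ∎

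### 2.3. Arboreal germs and positivity

Arboreal germs are generated from a point by stabilization $L\mapsto L\times\mathbb R$, by Legendrian lift, and by the following *cone rule*. Let $\Lambda\subset S^*\mathbb R^m$ be an arboreal Legendrian without boundary. Suppose that the front projection is injective on each of its tangent planes, and that the fronts of its strata cross transversely. Then $\mathbb R^m\cup\widehat\Lambda\subset T^*\mathbb R^m$ is arboreal.

"Smooth boundary" means that we also allow a smooth half-space as a local model. We recall two facts from [AGEN-m].

**(A1)** Each arboreal Lagrangian germ is symplectomorphic to a model $L_T\times\mathbb R^d$, where $T$ is a signed rooted tree and $0\times\mathbb R^d$ is the stratum through the origin. Legendrian germs are lifts of these, so their cones are arboreal too. The model $L_T$ is the union of the zero section (the *root*) and the positive conormals of cooriented *sheets*, one for each non-root vertex.

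Suppose all signs are positive, and the path from the root to a vertex runs through non-root vertices $0,\dots,i$. Then the sheet of that vertex is
$$x_0=h_1^2,\quad h_1,\dots,h_i\le0,\qquad\text{where } h_{i+1}=0,\ \ h_l=x_l-h_{l+1}^2,$$
cooriented by $dx_0$. For other trees one inserts signs. In all cases the front is invariant under a dilation with positive weights.

**(A2)** The face $h_{j+1}=0$ of a sheet lies on the sheet of its ancestor $j$, with quadratic tangency. An edge has sign $+$ exactly when the child's sheet leaves the parent's on the positive side.

A germ is *positive* if all its signs are $+$. In that case each sheet leaves the sheet of *every* ancestor on the positive side, because on the open face
$$\partial(h_1^2)/\partial(h_{j+1}^2)=\prod_{l\le j}(-2h_l)>0 .$$

At a codimension-one singular point, which we call a *junction*, a half-space with tangent plane $T'$ ends on a smooth piece with tangent plane $T$. Let $\xi$ be a Lagrangian plane transverse to both. In linear Darboux coordinates with $\xi=\{q=0\}$, write $T=\{p=Sq\}$ and $T'=\{p=S'q\}$. The form $S'-S$ has rank one. Its sign does not depend on the coordinates, and is constant in continuous families as long as transversality holds.

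A polarization $\xi$ is *positive for* an arboreal Lagrangian $L$ if it is transverse to all tangent planes of $L$, and $S'-S\le0$ at every junction.

**Lemma 3.** *Let $L$ be a model, and let $\ell_i$ be the conormals of its sheets at the origin. A continuous polarization $\xi$ is positive for $L$ near the origin if and only if $L$ is a positive germ and $\xi(0)=\{q=Ap\}$ with $A(\ell_i,\ell_i)>0$ for all $i$.*

*Proof.* The tangent planes at the origin are the zero section and the conormals of the hyperplanes $\ker\ell_i$. Transversality to them says that $\xi(0)=\{q=Ap\}$ with $A$ symmetric and $A(\ell_i,\ell_i)\neq0$.

In the coordinates $(q-Ap,p)$, the zero section has $S=0$, and the conormal of $\ker\ell$ has $S'=-\ell^2/A(\ell,\ell)$. So the junctions in the zero section have the right sign exactly when all $A(\ell_i,\ell_i)>0$.

Any other junction lies over a point where a sheet $x_0=f_1(x)$ ends on a sheet $x_0=f_0(x)$. Both tangent planes there are close to the conormal of $\ker dx_0$. The Lagrangian planes transverse to that conormal form a connected set. We may therefore compute the sign with $\xi$ replaced by $\{dp_0=dx=0\}$.

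The two pieces then have generating functions $-p_0f_1(x)$ and $-p_0f_0(x)$, with $p_0>0$. Thus $S'-S=-p_0\operatorname{Hess}(f_1-f_0)$. By (A2) and the remark after it, all these forms are $\le0$ exactly when $L$ is positive. ∎

**Proof of "only if" in Theorem A.** Let $L$ be a positive arboreal skeleton. By Lemma 3, positivity near $x\in L$ says that $\xi(x)$ lies in a certain nonempty convex subset of the affine space of planes transverse to the root at $x$.

The root plane varies continuously along each stratum. So a positive field given near the lower strata extends over the next stratum by a partition of unity, and then to a neighbourhood. This produces a polarization near $L$. The backward Liouville flow takes the whole domain into that neighbourhood, and we pull the polarization back. Homotopic domains have isomorphic symplectic tangent bundles. ∎

## 3. Invariant foliations

We first replace the core of a handle by a piecewise smooth one transverse to the polarization. The Liouville form stays smooth because of Euler's identity: $H-\frac12y\,\partial_yH=0$ for every $C^1$ function $H$ homogeneous of degree two, smooth or not.

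**Lemma 4.** *Let $W$ be obtained from a foliated domain $(X,\mathcal F)$ by attaching a standard handle of index $k\ge1$. Let $P$ be its core, extended slightly into $X$. Let $\xi$ be a polarization equal to $T\mathcal F$ near $X$. After a small regluing, there is an allowed pair $(v,f)$ with $f$ piecewise smooth such that:*

1. *$\xi$ is transverse to all tangent planes of $\Gamma_f$;*
2. *each new zero is standard, and in its chart $\Gamma_f$ is the product of the core and a polyhedral cone in the $w$-space.*

*Proof.* The set where $Z\in T\mathcal F$ is invariant, and near a zero it is the leaf through that zero. So it meets $\partial X$ in a countable union of $(n-1)$-manifolds. After a small regluing, the attaching sphere misses it. Fix a collar $S^{k-1}\times[t_0,t_1]$ of $\partial P$, containing $A$ in its interior, near which $\xi=T\mathcal F$ and along which $Z=\partial_t\notin\xi$.

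**Step 1: bump functions.** If $u$ is a maximum of finitely many affine functions on $\mathbb R^{k+1}$, its Moreau envelope
$$e_u(y)=\min_{y'}\big(u(y')+\tfrac12|y-y'|^2\big)$$
is $C^1$, and is quadratic on each cell of a finite polyhedral subdivision [RW, 2.26, 12.30]. Take $u=\|\cdot\|_1$ and put $b=e_u-e_{\max(u,k+1)}$.

The minimizers stay within bounded distance of $y$, so $b$ has compact support. It is even in each variable and has Hessian $I$ on $[-1,1]^{k+1}$. Write $y=(z,h)\in\mathbb R^k\times\mathbb R$. Then $b^-(z,h)=b(z,\max(h,0))$ is also $C^1$ and piecewise quadratic. It has Hessian $|dz|^2$ on $[-1,1]^k\times(-\infty,0]$.

Let $\Sigma\subset\mathbb R^{k+1}$ be the cylinder $S^{k-1}\times(-\infty,1]$ with a smooth cap on top. Choose an embedding $\Phi:P\to\Sigma$ of the form $(z,t)\mapsto(z,h(t))$ on the collar, with $h(t_1)=1$ and $h<-1$ on $A$. Choose a positive function $\beta$ on $P$ equal to $e^t$ on the collar.

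For small $\varepsilon>0$, list as $b_\nu$ those functions
$$\varepsilon^2b(y/\varepsilon-j),\ \ j\in\mathbb Z^k\times\mathbb Z_{\ge0},\qquad \varepsilon^2b^-(y/\varepsilon-j),\ \ j\in\mathbb Z^k\times0,$$
whose supports come within distance $1$ of $\Sigma$. They are quadratic on the chambers of a finite hyperplane arrangement $\{\ell_i=0\}$. Translate $\Sigma$ and $\Phi$ by less than $\varepsilon$ so that $\Sigma$ is transverse to all intersections of these hyperplanes. Put
$$F=\sum c_\nu b_\nu,\qquad f=\beta\cdot(F\circ\Phi),\qquad c_\nu\in[0,1].$$
The supports have bounded overlap. So $df=O(\varepsilon)$, and off the hyperplanes
$$\operatorname{Hess}f=\beta\,\Phi^*\Big(\sum c_\nu B_\nu\Big)+O(\varepsilon). \tag{3}$$
Here $B_\nu=\operatorname{Hess}b_\nu$ takes values in a finite set independent of $\varepsilon$.

For a fixed $C$, the function $F$ is independent of $h$ on $\{h\le-C\varepsilon\}$. There $f=e^tf_0(z)$, so $\Gamma_f$ and $\xi$ are both invariant under the original flow. It therefore suffices to achieve transversality where $h\ge-(C+1)\varepsilon$. In that region every $b_\nu$ has support of diameter $O(\varepsilon)$.

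**Step 2: choice of coefficients.** For a symmetric form $B$ on $T_qP=\mathbb R^k$, let $D(q,B)$ be the Gram determinant of the map
$$u\mapsto(u,Bu,0)\in T_qW/\xi .$$
It is a polynomial in $B$, and is positive exactly when the graph of $B$ is transverse to $\xi$.

Let $B=\beta\Phi^*I$, or let $q$ lie in the collar and $B=\beta\Phi^*|dz|^2$. We claim that $D(q,cB)=0$ for at most $k$ values of $c$. If $0\ne(u,cBu,0)\in\xi$, then $B(u,u)>0$; in the second case this is because $\partial_t\notin\xi$. Since $\xi$ is isotropic, such vectors $u$ for different values of $c$ are $B$-orthogonal, hence independent. This proves the claim. By compactness, $\max_{c\in[0,1]}D(q,cB)$ has a uniform positive lower bound.

For each cube $Q$ of the $\varepsilon$-lattice that meets the relevant part of $\Phi(P)$, choose $q_Q\in\Phi^{-1}(Q)$. For each tuple $(B_\nu)$ occurring in the interior of $Q$, form the polynomial
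$$\Pi(c)=D\Big(q_Q,\ \beta\Phi^*\sum c_\nu B_\nu\Big).$$
One of the $B_\nu$ is $I$ if $Q\subset\{h\ge0\}$, and one is $|dz|^2$ otherwise. So the maximum $\|\Pi\|$ of $\Pi$ over the unit cube of coefficients is uniformly bounded below. There is also a bound $M$, independent of $\varepsilon$, on the degree of each $\Pi$, on the number of variables in each $\Pi$, and on the number of $\Pi$ involving any one variable.

By compactness there is $\kappa=\kappa(M)\in(0,1)$ with the following property: each one-variable polynomial $\pi$ of degree at most $M$ satisfies $|\pi|\ge\kappa\|\pi\|$ on $[0,1]$ outside a set of measure less than $1/M$.

Fix the variables $c_\nu$ one at a time. For each $\Pi$ involving the current variable, apply this property with its other free variables frozen at a maximum point. Some value of $c_\nu$ avoids all the exceptional sets, and with this value each such $\Pi$ keeps at least the fraction $\kappa$ of its maximum.

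At the end, $\Pi(c)\ge\kappa^M\|\Pi\|$ for every $\Pi$. This lower bound is independent of $\varepsilon$. By (3) and uniform continuity, assertion 1 holds for small $\varepsilon$.

**Step 3: the vector field.** The non-vertical hyperplanes meet $\Sigma$ in a bounded set. Stretch $\Phi$ downward in the region $h<-1/2$ so that $\Phi(A)$ misses them. This does not change $f$.

Put $L_i=\sqrt\beta\,(\ell_i\circ\Phi)$, and stratify $P$ according to which $L_i$ vanish. Call $v$ admissible if $vL_i=\frac12L_i$ near $\{L_i=0\}$ for every $i$. The field $\partial_t$ is admissible near $A$.

Near any point, a maximal independent subset of the $L_i$ vanishing there forms part $y$ of a coordinate system $(x,y)$. The other vanishing $L_i$ are linear in $y$. So Lemma 1 applies with $e=\frac12y\partial_y$ and gives a field $v$.

Since $F$ is $C^1$, its quadratic pieces around an intersection of hyperplanes agree to first order along that intersection. Their differences are therefore quadratic forms in the corresponding $\ell_i$. Hence locally
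$$f=f_1+H(y),$$
with $f_1$ smooth and $H$ piecewise quadratic and homogeneous of degree two. Admissibility gives $vH=H$, so $f-vf=f_1-vf_1$ is smooth. It vanishes near $A$. Thus $(v,f)$ is allowed.

Near a zero, the smooth shear $p\mapsto p-df_1$ turns the form into $\lambda_v+\lambda_{\rm rad}$, which is standard by (2). It turns $\Gamma_f$ into $\Gamma_H$. This proves assertion 2. ∎

The next lemma matches two foliations along an attaching sphere.

**Lemma 5.** *Let $S$ be a closed isotropic submanifold of a closed contact manifold $Y$, and view $Y$ as a level in its symplectization. Suppose given:*

* *an invariant Lagrangian foliation $\mathcal F$ of the symplectization;*
* *another one, $\mathcal F'$, defined near $\widehat S$ and transverse to an invariant Lagrangian $Q\supset\widehat S$;*
* *a path $\eta_s$, $0\le s\le1$, of Lagrangian plane fields along $S$, transverse to $\widehat S$, from $T\mathcal F$ to $T\mathcal F'$;*
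* *an open set $\mathcal U$ of Lagrangian planes over $Y$ containing $T\mathcal F|_Y$ and all $\eta_s$.*

*Then there is a lifted contact isotopy $\psi_s$, $0\le s\le2$, fixing $\widehat S$, such that $\psi_2\mathcal F=\mathcal F'$ near $\widehat S$. Moreover, $T(\psi_s\mathcal F)|_Y$ lies in $\mathcal U$ and equals $\eta_{\min(s,1)}$ along $S$.*

*Proof.* We first work near $\widehat S$. The velocity $\dot\eta_s$ is a quadratic form on $\eta_s$. Since $\eta_s\cap T\widehat S=0$, it extends to a form on the whole tangent space with $T\widehat S$ in its kernel. This extension is the Hessian of a homogeneous Hamiltonian $H_s$ vanishing to second order on $\widehat S$. With the appropriate sign, the flow of $H_s$ takes $\eta_0$ to $\eta_s$.

At time $1$ we have a foliation tangent to $\mathcal F'$ along $\widehat S$. By input 2, a unique germ of symplectomorphism $\theta$ fixes $Q$ and takes this foliation to $\mathcal F'$. By uniqueness, $\theta$ commutes with the Liouville flow. Along $\widehat S$, its derivative fixes $TQ$ and preserves a complementary Lagrangian plane, so $d\theta=I$ there.

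Use $\mathcal F'$ to identify a neighbourhood with part of $T^*Q$, and let $m_a$ be multiplication by $a$ on the fibres. The maps $m_a^{-1}\theta m_a$ extend smoothly to the identity at $a=0$. They commute with the Liouville flow and have derivative $I$ along $\widehat S$. This extends $H_s$ to $s\in[0,2]$, still vanishing to second order on $\widehat S$. We may reparametrize time so that $H_s$ is smooth in $s$.

It remains to cut off. Let $r$ be the distance to $S$ in $Y$, extended invariantly. Choose a cutoff $\chi(r)$ equal to $1$ near $0$, supported in $r<\delta$, with $|r\chi'|+|r^2\chi''|\le\delta$. Let $\psi_s$ be generated by $\chi H_{s\chi}$.

The Hessian of this Hamiltonian differs by $O(\delta)$ from the one obtained by treating $\chi$ as a constant. Along a trajectory $r$ changes by a bounded factor, so $\chi$ changes by $O(\delta)$. Hence, on the support, $d\psi_s$ is uniformly close to the derivative of the original isotopy at time $s\chi$, at a nearby point of $\widehat S$. For small $\delta$, the planes $T(\psi_s\mathcal F)$ therefore stay in $\mathcal U$. ∎

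**Proof of Theorem B.** Make all zeros standard and induct on their number. We may assume that $W$ is a foliated domain $X$ with one handle attached, and that $\xi=T\mathcal F$ near $X$. A handle of index $0$ is a ball, which we foliate by parallel planes. Otherwise, Lemmas 2 and 4 let us replace $W$ by $X(v,f)$.

Let $\mathcal U$ be the set of Lagrangian planes transverse to the tangent planes of $\Gamma_f$, with no condition off $\Gamma_f$. It is open. We absorb the new zeros into $X$ one at a time, in order of increasing Lyapunov value. Throughout, we keep $\xi=T\mathcal F$ on $X$, and $\xi\subset\mathcal U$ outside $\operatorname{int}X$. The Liouville form outside $X$ is not changed.

Let $C$ be the core disc of the next zero, of index $j$, cut off at $Y=\partial X$. By assertion 2 of Lemma 4 and invariance, the fibre $\mathcal U_0$ of $\mathcal U$ is constant along $C$ in the standard chart. So $\xi|_C$ is homotopic in $\mathcal U_0$ to a constant plane $\eta$.

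The maps $\tau_a$ preserve $\mathcal U_0$. Since $\eta$ is transverse to the core, $\tau_a\eta$ converges as $a\to0$ to $\mathbb R^j_{p'}\times\xi_0$, where $\xi_0$ is the $w$-projection of $\eta\cap\{p'=0\}$. The limit lies in $\mathcal U_0$, because the tangent planes of $\Gamma_f$ have the form $\mathbb R^j_{q'}\times T$. Thus $\xi|_C$ is homotopic in $\mathcal U$ to the tangent planes of a standard foliation $\mathcal F'$.

Apply Lemma 5 to the restriction of this homotopy to $S=\partial C$. For $Q$, take the product of the core with a Lagrangian complement of $\xi_0$. Reglue along $Y$ by the resulting isotopy.

We now have a homotopy of $\xi$ in $\mathcal U$ over $Y\cup C$. As $\mathcal U$ is open, it extends to a neighbourhood, and then to $W\setminus\operatorname{int}X$ by cutting off the time parameter. At the end, $\mathcal F$ and $\mathcal F'$ fit together to an invariant foliation near $X\cup C$, tangent to $\xi$ along $X\cup C$. A $C^0$-small change makes $\xi$ tangent to it on a neighbourhood. Replace $X$ by a thin Liouville neighbourhood of $X\cup C$.

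Once $X$ contains all the zeros, it is homotopic to $W$. ∎

## 4. From foliations to arboreal skeleta

### 4.1. The local model

Let $m\ge1$. Let $\Lambda_0\subset S^{2m-1}$ be a compact arboreal Legendrian with smooth boundary, and let the constant plane $\xi_0$ be positive for its radial cone. Projection along $\xi_0$ frames the smooth part of $\Lambda_0$:
$$T\Lambda_0\oplus\mathbb RZ\cong\mathbb C^m/\xi_0 .$$
A *cap* is an abstract compact $(m-1)$-manifold $N$, glued to $\Lambda_0$ along $\partial N=\partial\Lambda_0$, together with a stable extension of this framing over $N$.

**Lemma 6.** *Let $N$ be a cap. After an arbitrarily small contact isotopy of $\Lambda_0$, there are a Weinstein form $\mu$ on $\mathbb C^m$ and a properly embedded positive arboreal Lagrangian $L\subset\mathbb C^m$ without boundary, with the following properties.*

1. *There is a Weinstein homotopy $\lambda_{\rm rad}+dh_t$ from $\lambda_{\rm rad}$ to $\mu$, with Lyapunov functions $\phi_t$. Here $h_0=0$, the function $\phi_0$ is a positive definite quadratic form, and $h_t$ and $\phi_t-\phi_0$ are supported in a fixed compact set.*
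2. *$L$ is $\mu$-invariant and contains $\operatorname{Skel}(\mu)$. At infinity it is the cone on an embedded Legendrian $(\Lambda_0\cup N)\sqcup S^{m-1}$.*
3. *There is a backward invariant set $L^\circ\subset L$ along which $\xi_0$ is positive and uniformly transverse. It contains the orbits coming from $\Lambda_0$ and a neighbourhood in $L$ of $\operatorname{Skel}(\mu)$. Projection along $\xi_0$ on $L^\circ$ induces the given framing on $N$ and the bounding framing on $S^{m-1}$.*

*Proof.* **Coordinates.** Choose linear Darboux coordinates $(x,y)$ with $\xi_0=\{x=0\}$. The tangent planes of $\widehat\Lambda_0$ form a compact family of graphs $y=Sx$. After rescaling, $\|S\|<1$. Put $q=(y+x)/\sqrt2$ and $p=(y-x)/\sqrt2$.

Then $\xi_0=\{q=p\}$, and the quadratic form $s=p\cdot q$ is negative definite on every tangent plane of $\widehat\Lambda_0$. In particular $s<0$ on the cone, and we identify $\Lambda_0$ with its section $\{s=-3\}$. Both $p\,dq$ and $q\,dp$ vanish on this section.

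**Bending the cone.** Choose a function $\gamma$ with $0\le\gamma'<1$, such that $\gamma(s)=0$ for $|s|\le1$ and $\gamma(s)=s/2$ for $|s|\ge3$. For $G=\gamma(s)$, the flow (1) is
$$\dot q=\gamma'q,\qquad\dot p=(1-\gamma')p,\qquad\dot s=s .$$
So the orbits through $\Lambda_0$ are $(a(t)q,\,b(t)p)$, where $a$ and $b$ are positive nondecreasing functions independent of the point. For a tangent vector $(\delta q,\delta p)$ of $\Lambda_0$ and $c\in\mathbb R$,
$$(b\,\delta p+c\,\dot b\,p)\cdot(a\,\delta q+c\,\dot a\,q)=ab\;\delta p\cdot\delta q-3c^2\dot a\dot b\le0 .$$
The form $s$ is positive definite on $\xi_0$. So $\xi_0$ is transverse to the union of these orbits, and it is positive for that union by continuity along orbits.

For $|s|\le1$ the function $a$ is a constant $a_0$. There the orbits form the fibrewise cone on a copy of $\Lambda_0$ in $S^*\mathbb R^m$, with front map $a_0q$. This map is injective on tangent planes, since $\delta p\cdot\delta q<0$ on nonzero tangent vectors. A generic small contact isotopy makes the fronts of the strata cross transversely.

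**Capping.** Near the zero section, the framing by $(q,p)\mapsto q-p$ is the tangent map of the front together with the normal vector $-p$. The space $O/O(m)$ is $(m-1)$-connected, so the stable framing of $N$ comes, rel boundary, from an isomorphism $TN\oplus\mathbb R\cong\mathbb R^m$.

By input 3, the front extends to a cooriented immersion of $N$ inducing this framing. Put it in general position. Its conormal lift closes $\Lambda_0$ up to an embedded arboreal Legendrian $\Lambda_0\cup N\subset S^*\mathbb R^m$ that satisfies the cone rule.

**Cutting off.** Let $r=|q|^2+|p|^2$. Choose a ball $\{r\le r_0\}$ containing the section $\Lambda_0$ and the whole front in its interior. Choose $\theta(r)\in[0,1]$ vanishing exactly for $r\le r_0$, equal to $1$ for large $r$, and with $r|\theta'|$ small. Put
$$G=(1-\theta(r))\gamma(s)+\theta(r)s/2 .$$
This leaves the orbits through $\Lambda_0$ unchanged, and gives $\lambda_{\rm rad}$ at infinity. On the zero section the Liouville field is $\frac12\theta\,q\partial_q$. Regard $G$ as a function of $(s,r)$. Then $G_s\le\max\gamma'<1$ and $|G_r|\le|\theta'||s|$, so
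$$Z|p|^2=2(1-G_s)|p|^2-4sG_r\ \ge\ c\,|p|^2\qquad\text{for some }c>0. \tag{4}$$

Let $L$ be the union of the zero section and the orbits through the short conormal vectors of $\Lambda_0\cup N$. By (4), it has the stated form at infinity. Also by (4), for small $\delta$ its part in $\{|p|\le\delta\}$ consists only of the zero section and the fibrewise cone. So $L$ is arboreal.

The first computation in Lemma 3, with $A=I$, shows that $\xi_0$ is transverse to $L$ along the zero section and has the right sign at the junctions there. All other junctions lie on orbits through $\Lambda_0$. So $\xi_0$ is positive for $L\cap\{|p|\le\delta\}$ when $\delta$ is small. By Lemma 3 and invariance, $L$ is positive arboreal.

Let $L^\circ$ be the union of $L\cap\{|p|\le\delta\}$ and the orbits through $\Lambda_0$. The sphere $S^{m-1}$ is the end of the zero section, so its framing bounds.

**Making the form Morse.** By (A1), the front is locally the product of a stratum and a set invariant under a weighted dilation. Apply Lemma 1 on a ball in $\{|q|^2<r_0\}$ containing the front. We obtain a field $v$ on $\mathbb R^m$, tangent to the strata of the front, with a Morse Lyapunov function $\psi$. Outside the ball, $v=q\partial_q$ and $\psi=|q|^2$.

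Add $\eta\chi\,p(v)$ to $G$. Here $\eta>0$ is small, and $\chi\ge0$ is compactly supported in $\{|p|<\delta\}$ and equals $1$ near $\{p=0,\ r\le r_0\}$. Call the resulting form $\mu$.

The function $p(v)$ vanishes on $L$, and its Hamiltonian flow preserves $L$ near the zero section. So $L$ is still invariant. Inequality (4) persists, so the skeleton lies in the zero section and $L^\circ$ is backward invariant. This proves assertions 2 and 3.

On the zero section the field is now $v'=\frac12\theta q\partial_q+\eta\chi v$, for which $\psi$ is Lyapunov. On compact sets,
$$Z\psi\ge c'(|v'|^2+|d\psi|^2)-C'|d\psi||p| .$$
Together with (4), this shows that $\psi+C|p|^2$ is Lyapunov for $\mu$ when $C$ is large.

The same argument applies along a path of fields from $v$ to $q\partial_q$, provided $\eta$ was chosen small enough for the whole path. It then applies along the linear path from the resulting form to $\lambda_{\rm rad}$. Indeed, (4) is a convex condition, and $v'$ remains a positive multiple of $q\partial_q$. This proves assertion 1. ∎

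### 4.2. Product position

**Lemma 7.** *In a foliated domain, let $Y$ be a level just above a zero of index $k=n-m$. Let $\Lambda\subset Y$ be a compact arboreal Legendrian with smooth boundary, with $T\mathcal F$ positive for $\widehat\Lambda$. After a contact isotopy that retains positivity throughout,*
$$\widehat\Lambda=\mathbb R^k_{q'}\times\widehat\Lambda_0$$
*near the cocore. Here $\Lambda_0$ is as in §4.1, and is empty if $m=0$. Any sufficiently small contact isotopy of $\Lambda_0$ can also be realized in this way.*

*Proof.* By general position we may assume that:

* $\Lambda$ misses the sphere $\{q'=0,\ w=0\}$ in $Y$;
* its strata are transverse to $\{q'=0\}$;
* $w/|w|$ is injective on the $(m-1)$-dimensional set $\Lambda\cap\{q'=0\}$.

If $m=0$ we are done. Otherwise, near the cocore and away from $w=0$, identify $Y$ along orbits with $\{|w|=1\}=T^*\mathbb R^k\times S^{2m-1}$. The contact form is $p'dq'+d(p'\cdot q')+\alpha$, where $\alpha$ is the standard form on the sphere. Change coordinates by moving $w$ along the Reeb flow for time $p'\cdot q'$. This turns the form into $p'dq'+\alpha$. The change commutes with $\tau_a$, and is the identity where $p'=0$ or $q'=0$.

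Near a point of $\Lambda\cap\{q'=0\}$, (A1) writes $\Lambda$ as $\Lambda'\times\mathbb R^d\subset Y'\times T^*\mathbb R^d$, with $\mathbb R^d$ the stratum. Choose $k$ translation fields $V_j$ of $\mathbb R^d$ such that the matrix $dq_i'(V_j)$ is invertible. Their contact Hamiltonians $h_j$ vanish on $\Lambda$ and satisfy $\partial h_j/\partial p_i'=dq_i'(V_j)$. So $\{h=0\}$ is a graph $p'=-H(q',w)$. This has two consequences.

First, $\{h=0,\ q'=0\}$ is contactomorphic to an open set in the sphere. Being a slice for the translations, it is also contactomorphic to an open set in $Y'\times T^*\mathbb R^{d-k}$. So $\Lambda\cap\{q'=0\}$ projects to an arboreal Legendrian $\Lambda_0\subset S^{2m-1}$ with smooth boundary. Its cone is transverse to $\xi_0$, because a tangent vector in $\xi_0$ would lift to a tangent vector of $\widehat\Lambda$ lying in $T\mathcal F$.

Second, $p_i'+H_i$ is a combination of the $h_j$, so its contact field is tangent to the strata of $\Lambda$. Near $q'=0$, the set $\Lambda$ projects injectively to the $(q',w)$-space, so we can patch the $H_i$ by a partition of unity on that space. Each resulting contact field descends to $\partial_{q_i'}$ plus a contact field of the sphere. Integrating along rays gives contactomorphisms $\varphi_{q'}$ of the sphere, with $\varphi_0=\mathrm{id}$, such that the slice of $\Lambda$ over $q'$ projects to $\varphi_{q'}(\Lambda_0)$.

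Any such family $\varphi$ lifts uniquely to a contactomorphism $\Theta_\varphi$ covering $(q',w)\mapsto(q',\varphi_{q'}w)$. On a Legendrian transverse to the slices, $p'$ is determined by the projection. Hence $\Lambda=\Theta_\varphi(\mathbb R^k\times\Lambda_0)$ for small $q'$.

Choose self-maps $\kappa_t$ of the unit ball in $\mathbb R^k$, equal to the identity near the boundary, with $\kappa_0=\mathrm{id}$ and $\kappa_1=0$ near $0$. On $|q'|\le a$, replace $\varphi_{q'}$ by $\varphi_{a\kappa_t(q'/a)}$. This moves $\Lambda$ into product position. On the trace of the motion, $p'$ is bounded independently of $a$. So for small $a$ we can cut off to obtain a contact isotopy of $Y$.

After applying the symmetry $\tau_{1/a}$, the moving part is given by the family $\varphi_{a\kappa_t(q')}$ on $|q'|\le1$. As $a\to0$ this converges smoothly to the constant family, uniformly in $t$. The product is transverse to $\mathcal F$, so transversality holds throughout for small $a$. The signs at junctions persist by continuity.

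For the last assertion, use $\Theta_\varphi$ for a small, compactly supported family $\varphi$ that is constant near $q'=0$. ∎

### 4.3. Proof of "if" in Theorem A

By Theorem B we may assume that $W$ is foliated. Choose sublevel domains $\emptyset=X_0\subset\dots\subset X_r\subset\operatorname{int}W$, each containing one more zero than the previous one, with $X_r$ containing all of them. For a compact Legendrian submanifold with boundary $\sigma\subset\partial W$, put
$$K=\operatorname{Skel}(W)\cup\widehat\sigma .$$
We work downward through the $X_i$, modifying $\lambda$ and enlarging $\sigma$.

The caps will come from bordism. Put $E=TX_i/T\mathcal F$. Let $\Omega_*(X_i;E)$ be the bordism groups of manifolds $M\to X_i$ equipped with a stable isomorphism of $TM$ with the pullback of $E$. A smooth Legendrian whose cone is transverse to $\mathcal F$ has such a structure, by projection along $\mathcal F$. So does its boundary.

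**Inductive hypothesis.** The domain $X=X_i$ is still foliated, and the following hold.

(a) Outside $\operatorname{int}X$, the set $K$ is positive arboreal. Its boundary in $\operatorname{int}W$ is smooth and consists of the orbits through $\partial\sigma$, all of which reach $\partial X$. The set $\Lambda=K\cap\partial X$ is an arboreal Legendrian with smooth boundary.

(b) $T\mathcal F$ is positive for $\widehat\Lambda$. It extends from $X$ to a polarization in the given homotopy class that is positive for $K$ near $\operatorname{Skel}(W)\setminus\operatorname{int}X$.

(c) $[\partial\Lambda]=0$ in $\Omega_{n-2}(X;E)$.

For $i=r$ take $\sigma=\emptyset$. We now pass from $X$ to $X'=X_{i-1}$ across a zero of index $k=n-m$.

**Step 1: choosing the cap.** Reglue along $\partial X$ as in Lemma 7. Positivity holds throughout that isotopy, so we retain (b) by interpolating in a collar.

Up to homotopy, $X$ is $X'$ with a $k$-cell attached. Transverse intersection with the cocore therefore gives the Pontryagin–Thom isomorphism
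$$\Omega_{n-1}(X,X';E)\cong\Omega^{\rm fr}_{m-1}. \tag{5}$$
By (c), choose a null-bordism $M\to X$ of $\partial\Lambda$ that agrees with $\Lambda$ near its boundary and is transverse to the cocore.

If $m=0$, both $M$ and $\Lambda$ miss the cocore and flow down into $X'$. The new link is the disjoint union of $\Lambda$ and the attaching sphere. The core is transverse to $\mathcal F$, so (a)–(c) hold for $X'$.

Assume from now on that $m\ge1$. The preimage $M_0\subset M$ of the cocore is a stably framed manifold that agrees with $\Lambda_0$ near $\partial M_0=\partial\Lambda_0$. Let $N$ be the other half of the framed double $\partial(M_0\times[0,1])$. Then $N$ is a cap, and $M_0\cup N$ bounds. Apply Lemma 6 to $N$, realizing the small isotopy of $\Lambda_0$ by Lemma 7.

**Step 2: inserting the model.** We may assume that near the zero the Lyapunov function is
$$\phi=\text{const}-|q'|^2+|p'|^2+\phi_0(w).$$
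Indeed, two local Lyapunov functions with the same critical value differ by a function vanishing to second order, so a logarithmic cutoff interpolates between them. Choose a box $|q'|,|p'|,|w|\le c$ in which this formula and the product form of $\widehat\Lambda$ both hold.

Let $\chi=\chi_1(q')\chi_2(p')$ be a cutoff supported in $|q'|,|p'|<c$, and equal to $1$ for $|q'|\le c-\eta$ and $|p'|\le c/2$. Shrink the model of Lemma 6 by $w\mapsto\varepsilon w$, so that $h_t$ and $\phi_t$ become $\varepsilon^2h_t(w/\varepsilon)$ and $\varepsilon^2\phi_t(w/\varepsilon)$. We keep the same notation for the shrunken model. Consider
$$\lambda+d(\chi h_t),\qquad \phi+\chi\,(\phi_t-\phi_0).$$
Where $\chi$ is locally $1$, this is a product of Weinstein structures. On the rest of the support, $Z$ is bounded away from zero, while $Z$ and $d\phi$ change by $O(\varepsilon)$. So for fixed $\eta$ and small $\varepsilon$ this is a Weinstein homotopy. Replace $\lambda$ by its endpoint. The symplectic form is unchanged, and we keep $\mathcal F$ as a Lagrangian foliation of $X$.

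Let $\Delta\subset\partial X$ be the trace of the orbits through
$$\{|q'|\le\rho,\ p'=0\}\times(N\sqcup S^{m-1})\subset\{|w|=c\}.$$
Round its corners so that $\Lambda^+=\Lambda\cup\Delta$ has smooth boundary. Take $\rho$ so small that the backward orbits from $\Delta$ enter $\mathbb R^k\times L^\circ$ while $|q'|<c/2$.

Since $\Delta\cap\Lambda\subset\partial\Lambda$, every forward orbit from $\Delta$ reaches $\partial W$. Add the endpoints of these orbits to $\sigma$. This replaces $\Lambda$ by $\Lambda^+$.

**Step 3: verification of (a).** Consider a point of $K$ between $\partial X'$ and $\partial X$. If its forward orbit reaches $\partial X$, then $K$ is locally the cone on $\Lambda^+$.

Otherwise the orbit enters $\mathbb R^k\times\operatorname{Skel}(\mu)$ in the region $\chi=1$. Near this set, $K=\mathbb R^k\times L$. Indeed, a nearby point of $\mathbb R^k\times L$ either never leaves the box, or leaves after so long that $|q'|<\rho/2$. The other nearby points leave the box outside $K$.

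In both cases $K$ is positive arboreal. Its boundary is the cone on $\partial\Lambda^+$. This cone misses the cocore, because $\Lambda_0\cup N$ is closed, and so it reaches $\partial X'$.

The link $\Lambda'=K\cap\partial X'$ is locally contactomorphic either to $\Lambda^+$ or to a slice $\{q_1'=\text{const}\ne0\}$ of $\mathbb R^k\times L$. Such a slice is the Legendrian lift of $\mathbb R^{k-1}\times L$. So $\Lambda'$ is arboreal with smooth boundary.

**Step 4: verification of (b).** Discard from $K$ the parts of the backward orbits from $\Delta\setminus\Lambda$ before they enter $\mathbb R^k\times L^\circ$. These parts stay away from the skeleton and from $\partial X'$. We show that $T\mathcal F$ is positive for the rest of $K$ between $\partial X'$ and $\partial X$.

In the product region this is assertion 3 of Lemma 6. Outside the support of the modification, positivity propagates by invariance of $\mathcal F$. Only the shell $c-\eta\le|q'|\le c$ remains.

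Along $K$ in the shell we have $p'=O(\varepsilon^2)$, so $\chi_2=1$ and
$$\dot q'=-q',\qquad \dot w=Z_{\rm rad}+\chi_1(q')\,(Z_\mu-Z_{\rm rad}).$$
Thus the $w$-projection of each slice $\{q'=\text{const}\}$ is obtained from part of $L^\circ$ by flowing for time $O(\eta)$. The $w$-derivative of the field is bounded independently of $\varepsilon$ and $\eta$. So if $\eta$ is chosen small at the outset, all these projections are transverse to $\xi_0$.

The leaves of $\mathcal F$ are parallel to $\mathbb R^k_{p'}\times\xi_0$, so this means that $K$ is transverse to $\mathcal F$. The signs at junctions persist by continuity along orbits. This proves (b) for $X'$.

**Step 5: verification of (c).** Give $\Delta$ an $E$-structure by sliding it down into $\mathbb R^k\times L^\circ$. Attach it to $M$ in the way it is attached to $\Lambda$. Then add the cylinder of orbits from $\partial\Lambda^+$ down to $\partial\Lambda'$. By Step 4, the result is a relative cycle for $(X,X')$ whose boundary is $\partial\Lambda'$ with its own $E$-structure.

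This cycle meets the cocore in $(M_0\cup N)\sqcup S^{m-1}$, which bounds as a framed manifold. By (5), its class is zero. Hence $[\partial\Lambda']=0$ in $\Omega_{n-2}(X';E)$. The induction is complete.

**Step 6: making $K$ the skeleton.** At $i=0$ the domain $X$ is empty, so (a) forces $\partial\sigma=\emptyset$. Thus $K$ is positive arboreal, and it ends on the closed smooth Legendrian $\sigma\subset\partial W$.

In the completion of $W$, take the cylinder of orbits $P=\sigma\times[-1,4]$, with $\partial W$ at $t=0$. By the Legendrian neighbourhood theorem, $\lambda=\lambda_{\partial_t}$ on a neighbourhood of $P$ identified with part of $T^*P$. Choose a Morse function $\psi$ on $\sigma$ and put
$$v=a(t)\partial_t+b(t)\nabla\psi .$$
Here $a=1$ outside $[1,3]$, and $a$ has exactly two zeros $t_1<t_2$, at which $0<|a'|<1$. The function $b\ge0$ is small, supported in $[1,3]$, and positive at $t_1$ and $t_2$. Then $\int a\,dt+\psi$ is a Morse Lyapunov function for $v$, and $(v,0)$ is allowed.

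By Lemma 2, $W(v,0)$ is homotopic to $W(\partial_t,0)$, and hence to $W$. The points of $P$ that stay in $P$ for all positive time are exactly those with $t\le t_2$. So the skeleton of $W(v,0)$ is
$$K\cup\big(\sigma\times[0,t_2]\big).$$
It is positive arboreal, with smooth boundary $\sigma\times\{t_2\}$.

Finally, (b) gives a polarization in the prescribed class that is positive for $K$ near $\operatorname{Skel}(W)$. Push it forward by the Liouville flow of $W$ for a long time. It becomes positive for, and in particular transverse to, the whole new skeleton. ∎

## References

[AG1] D. Álvarez-Gavela, *Refinements of the holonomic approximation lemma*, Algebr. Geom. Topol. 18 (2018).

[AG2] D. Álvarez-Gavela, *The simplification of singularities of Lagrangian and Legendrian fronts*, Invent. Math. 214 (2018).

[AGEN] D. Álvarez-Gavela, Y. Eliashberg, D. Nadler, *Positive arborealization of polarized Weinstein manifolds*, arXiv:2011.08962.

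[AGEN-b] D. Álvarez-Gavela, Y. Eliashberg, D. Nadler, *Weinstein manifolds as cotangent buildings*, arXiv:2605.31422.

[AGEN-m] D. Álvarez-Gavela, Y. Eliashberg, D. Nadler, *Arboreal models and their stability*, J. Symplectic Geom. 21 (2023), 331–381.

[AGEN-r] D. Álvarez-Gavela, Y. Eliashberg, D. Nadler, *Geomorphology of Lagrangian ridges*, arXiv:1912.03439.

[ALW] D. Álvarez-Gavela, T. Large, A. Ward, *On arborealization, Maslov data, and lack thereof*, arXiv:2503.09783.

[BH] C. Bär, B. Hanke, *Local flexibility for open partial differential relations*, Comm. Pure Appl. Math. 75 (2022).

[CE] K. Cieliebak, Y. Eliashberg, *From Stein to Weinstein and Back*, AMS Colloquium Publications 59, 2012.

[FPT] A. Fokma, Á. del Pino, L. Toussaint, *Jiggling: an h-principle without homotopical assumptions*, arXiv:2501.13627.

[H] M. Hirsch, *Immersions of manifolds*, Trans. Amer. Math. Soc. 93 (1959).

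[N] D. Nadler, *Arboreal singularities*, Geom. Topol. 21 (2017), 1231–1274.

[RW] R. T. Rockafellar, R. Wets, *Variational Analysis*, Springer, 1998.

[S] L. Starkston, *Arboreal singularities in Weinstein skeleta*, Selecta Math. 24 (2018).

[T] W. Thurston, *The theory of foliations of codimension greater than one*, Comment. Math. Helv. 49 (1974).

[W] A. Weinstein, *Symplectic manifolds and their Lagrangian submanifolds*, Adv. Math. 6 (1971).
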